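\documentclass[aps,pre]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\def\dr{{\Delta r}}
\def\Pr{{\rm Pr}}

\title{Exact Hierarchical Structure in Bounded Stationary
Models of Heart Rate Variability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The She-Leveque (SL) hierarchy reported for heart rate variability (HRV)
is shown to hold exactly in bounded, stationary and ergodic beat series,
at every order and at every lag of an arbitrarily long scaling range.
Such series exist if and only if the parameters of the hierarchy obey
$h_0\ge 0$ and $h_0+C(1-\beta)<1$. The series come from a complete
classification of the exact log-infinitely divisible scaling laws of
bounded stationary signals. For $h_0=0$ and $C\le 1$, which covers nearly
the whole range reported for healthy subjects, a model is solved in
closed form.
\end{abstract}

\maketitle

The time between successive human heart beats fluctuates over many scales.
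This heart rate variability (HRV) has a $1/f$-like spectrum \cite{KM}. In
health it is multifractal \cite{Ivanov}, and its increments resemble those
of a turbulent velocity \cite{LH}. Ching, Lin and Zhang \cite{CLZ} found
that records from healthy subjects and from congestive heart failure (CHF)
patients both follow the hierarchy of She and Leveque (SL) \cite{SL}, with
a most intense fluctuation that hardly depends on the lag. They interpreted
this through the log-Poisson cascade \cite{Dub,SW}. That cascade prescribes
the increments one lag at a time. In a record, however, the increments must
add up to a single bounded function of time. The cascade does not tell us
whether any such function obeys the hierarchy, or for which parameters.

Later work leaves this question unanswered. Freeburg \cite{Free} proved that
the hierarchy selects the log-Poisson law among independent cascade
multipliers. Hamzehloo \cite{Ham} characterized the exponents of bounded
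increments whose distributions are chosen separately at each lag. Exact
scaling with stationary increments is achieved by the continuous cascades
of Refs.~\cite{BaMa,BM} and by (fractional) Brownian motion run on their
clock. These processes are unbounded, and their exponents always pass
through the value one, which the exponents fitted to healthy HRV typically
never reach. The stationary cascades of Ref.~\cite{Muzy} scale exactly in
their wavelet transform. The processes of Ref.~\cite{Gra} allow any
log-infinitely divisible factor, but their increments are in general not
stationary.

In this paper, we determine all the parameters for which a bounded
stationary series can obey the SL hierarchy exactly, and we construct an
ergodic series for each of them. The statistical averages of these series
are therefore also the time averages of a single infinitely long record.
The construction applies to every log-infinitely divisible law compatible
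with boundedness and stationarity. We also give an elementary model for the
healthy range. All results are analytical, and no recordings are reanalyzed.

Write $r(t)$ for the RR interval at beat $t$, $\dr(\tau)=r(t+\tau)-r(t)$, and
$S_p(\tau)=\langle|\dr(\tau)|^p\rangle$, where $\langle\cdot\rangle$ is the
expectation. The SL hierarchy with parameter $0<\beta<1$ reads
\begin{equation}
\frac{S_{p+2}(\tau)}{S_{p+1}(\tau)}
=A_p\left[\frac{S_{p+1}(\tau)}{S_p(\tau)}\right]^\beta
[S^\infty(\tau)]^{1-\beta}.
\label{hier}
\end{equation}
Here $S^\infty(\tau)=\lim_{p\to\infty}S_{p+1}(\tau)/S_p(\tau)$ is the
essential supremum of $|\dr(\tau)|$, so (\ref{hier}) has a meaning only for
bounded increments. We ask for the associated scaling law \cite{SL,CLZ} with
no correction terms:
\begin{equation}
S_p(\tau)=B_p\,\tau^{\zeta(p)},\qquad \zeta(p)=h_0p+C(1-\beta^p),
\qquad p>0,
\label{power}
\end{equation}
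where $C>0$. For a bounded nonconstant series, (\ref{power}) gives
$S^\infty(\tau)=B\tau^{h_0}$ with $0<B<\infty$. Substitution then shows that
(\ref{hier}) holds identically, with $A_p$ independent of $\tau$. Our first
result is the following.

\medskip\noindent
(I) {\it Bounded, stationary, nonconstant series obeying (\ref{power}) for
$\tau=1,\dots,T$ exist for every $T$ if and only if}
\begin{equation}
h_0\ge0,\qquad h_0+C(1-\beta)<1.
\label{region}
\end{equation}
{\it When (\ref{region}) holds, the series can be chosen ergodic.}
\medskip

The series are obtained by sampling a signal, by which we mean a measurable
process $r(t)$ in continuous time. Let $Y_u$, $u\ge0$, be a L\'evy process
that is not identically zero. A signal is exactly scale invariant with
generator $Y$ if, for some $T>0$ and all $s\ge0$,
\begin{equation}
\{r(e^{-s}t)-r(0)\}_{0\le t\le T}\ \stackrel{d}{=}\
\{e^{-Y_s}[r(t)-r(0)]\}_{0\le t\le T}.
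\label{exact}
\end{equation}
The equality refers to all finite-dimensional distributions, and $Y$ is
independent of $r$. It implies $S_p(\tau)=S_p(T)(\tau/T)^{\zeta(p)}$ for
$\tau\le T$, with $\zeta(p)=-\ln\langle e^{-pY_1}\rangle$. The SL exponents
correspond to $Y_u=h_0u+N_u\ln(1/\beta)$, where $N_u$ is a Poisson process of
rate $C$.

\medskip\noindent
(II) {\it A bounded, stationary, nonconstant signal obeying (\ref{exact})
exists if and only if $Y$ is nondecreasing and $\zeta(1)<1$. The signal can
then be chosen weakly mixing.}
\medskip

For the case $h_0=0$ found in HRV there is also an explicit solution.

\medskip\noindent
(III) {\it Let $0<C\le1$ and $T>0$. Let $X=\sum_{k\ge0}\beta^k\epsilon_k$,
where the $\epsilon_k$ are independent copies of any bounded nonconstant
random variable, and let $X'$ be an independent copy of $X$. There is a
stationary signal with $r(t)$ distributed as $X$ and, for all $p>0$ and
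$\tau>0$,}
\begin{equation}
S_p(\tau)=\langle|X-X'|^p\rangle\,[\min(\tau/T,1)]^{C(1-\beta^p)}.
\label{closed}
\end{equation}

We begin with the necessary conditions in (I) and (II). Suppose that a
bounded, stationary, nonconstant series has $S_p(2)=2^{\zeta(p)}S_p(1)$, with
$\zeta(p)\to0$ as $p\to0$, and put $d_t=r(t+1)-r(t)$. The triangle inequality
gives $\zeta(1)\le1$. If $\zeta(1)=1$, then $d_0$ and $d_1$ almost surely do
not have opposite signs. Letting $p\to0$ also gives
$\Pr(d_0+d_1\ne0)=\Pr(d_0\ne0)=\Pr(d_1\ne0)$, so $d_0$ and $d_1$ vanish
together. All the $d_t$ then share one sign. The series is monotone and
bounded, so $d_t\to0$, and stationarity forces $d_t=0$. This contradiction
proves $\zeta(1)<1$ in (I). Applied to the series $r(kT/2)$, it does the same
in (II).

Next, the triangle inequality gives
$S^\infty(1)\le S^\infty(T)+S^\infty(T-1)$. In (I) this reads
$1\le T^{h_0}+(T-1)^{h_0}$, which fails for large $T$ if $h_0<0$. In (II),
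if $Y$ is not nondecreasing, then $\Pr(Y_s<-\delta)>0$ for some
$s,\delta>0$. Hence $\Pr(Y_{ks}<-k\delta)>0$ for all $k$, and (\ref{exact})
contradicts boundedness.

We now build the signal in (III). To {\it break} an interval, cut off from its
left end a fraction $Z_1$, then a fraction $Z_2$ of the remainder, and so on.
The $Z_i$ are independent, with laws ${\rm Beta}(C,C+i(1-C))$. This is the
stick-breaking form of the Poisson-Dirichlet law ${\rm PD}(1-C,C)$. It is
known that the pieces exhaust the interval, and that the piece containing a
uniformly chosen point has a relative length distributed as $Z_1$ \cite{PY}.
That law is ${\rm Beta}(C,1)$, with moments $C/(C+q)$.

Divide the time axis into blocks of length $T$, with a uniformly distributed
offset. Keep each block whole with probability $C$ and break it otherwise.
This gives generation $0$. Generation $k+1$ results from breaking every
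interval of generation $k$, as in a fragmentation chain \cite{Ber}. Give each
interval of each generation an independent label $\epsilon$, and set
\begin{equation}
r(t)=\sum_{k\ge0}\beta^k\epsilon_k(t),
\label{model}
\end{equation}
where $\epsilon_k(t)$ labels the interval of generation $k$ containing $t$.

As is customary for cascades \cite{CD}, we compute the two-point law from the
last common ancestor. Let $L_k$ be the distance from $t$ to the right end of
its interval of generation $k$. Since $t$ is uniformly placed in each of its
intervals,
\begin{equation}
\langle(L_k/T)^q\rangle
=\frac{1}{1+q}\left[C+(1-C)\frac{C}{C+q}\right]
\left(\frac{C}{C+q}\right)^k
=\left(\frac{C}{C+q}\right)^{k+1}.
\end{equation}
Thus $\ln(T/L_k)$ is distributed as a sum of $k+1$ independent exponential
variables of rate $C$. Let $N$ be the number of generations in which $t$ and
$t+\tau$ share an interval. We have $N\ge k+1$ exactly when $L_k>\tau$. Hence
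$N$ is Poisson with mean $C\ln(T/\tau)$ for $\tau\le T$, and $N=0$ for
$\tau>T$. In $\dr(\tau)$ the first $N$ terms of (\ref{model}) cancel, and the
others involve distinct labels. Therefore
$\dr(\tau)\stackrel{d}{=}\beta^N(X-X')$ with $N$ independent of $X-X'$, which
proves (\ref{closed}). The blocks are independent, so sampling at integer
times gives an ergodic series when $T$ is irrational.

The rest of the region (\ref{region}) needs a different construction, which
proves (II). Assume from now on that $Y$ is nondecreasing and $\zeta(1)<1$.
Since $Y$ is not zero, $\zeta(1)>0$. We repeatedly replace a rise of the signal
by a zigzag of smaller rises and falls. This idea underlies Mandelbrot's
self-affine cartoons \cite{Man}, the crossing trees of Ref.~\cite{DJ}, and the
weighted substitutions from which Kamae obtained ergodic monofractal processes
\cite{Kam}. The task here is to choose the zigzag and the largest scale so that
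(\ref{exact}) holds with no corrections for every $s$, while the signal stays
bounded and ergodic.

Let $n$ be a large odd integer and let $\mu$ be the law of $e^{-Y_{\ln n}}$,
whose mean is $n^{-\zeta(1)}$. We require that $(2n/3)^{-\zeta(1)}<1/3$, so that
\begin{equation}
\Pr(e^{-Y_u}\le1/3)>0\qquad\mbox{for all }u\ge\ln(2n/3).
\label{small}
\end{equation}
We also require an odd integer $m$ with
\begin{equation}
(n-12)\,\mu([3/m,1])\ge m.
\label{room}
\end{equation}
If (\ref{room}) failed for $m=3,9,27,\dots$, we would have
$\mu([3^{1-j},1])<3^j/(n-12)$ for all $j\ge1$. Summing over the intervals
$[3^{1-j},3^{2-j})$ with $j\le J=\lceil\log_3n\rceil$ would give
$n^{-\zeta(1)}\le9J/(n-12)+3/n$. This is false for large $n$, because
$\zeta(1)<1$. Let $\mu_1$ be $\mu$ conditioned on $[3/m,1]$. By (\ref{room})
there is a probability law $\mu_2$ such that
\begin{equation}
m\mu_1+(n-12-m)\mu_2=(n-12)\mu.
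\label{pool}
\end{equation}

A {\it cell} is a half-open time interval with a state $(\ell,a,x)$, consisting
of its length $\ell$, an amplitude $a\ne0$ and a type $x\in[1,3)$. Its two ends
carry levels, and the right level exceeds the left one by $ax$. The closed
interval between the two levels is the {\it range} of the cell. Let $\rho$ be
the law under which $\log_3x$ is uniform on $[0,1)$. A {\it child} $(l,w,x')$ of
the cell is a cell with state $(\ell l,aw,x')$. An {\it excursion} $[l,w,x']$
consists of the two consecutive children $(l,w,x')$ and $(l,-w,x')$. Given two
independent numbers $V_L,V_R$ with law $\mu$, a cell is split from left to right
as follows, all new draws being independent.
\begin{itemize}
\item[(a)] One excursion $[1/n,V_L,x]$.
\item[(b)] Four excursions with $l=\xi_1/n$, $\xi_2/n$, $(2-\xi_1)/n$ and
$(2-\xi_2)/n$, where $\xi_1,\xi_2$ are uniform on $[1/2,3/2]$. In each, $w$ is
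distributed as $e^{-Y_{\ln(1/l)}}$. The type $x'$ is drawn afresh from $\rho$ if
$w\le1/3$, and $x'=x$ otherwise.
\item[(c)] $(n-12-m)/2$ excursions $[1/n,w,x]$, with $w$ drawn from $\mu_2$.
\item[(d)] Draw one $w$ from $\mu_1$, and let $K$ be the power of $3$ for which
$x'=x/(Kw)$ lies in $[1,3)$. Since $1\le x/w<m$, $K$ is an odd integer smaller
than $m$. Place $(m-K)/2$ excursions $[1/n,w,x']$, followed by $K$ children
$(1/n,w,x')$.
\item[(e)] One excursion $[1/n,-V_R,x]$.
\end{itemize}
There are $n$ children, their relative lengths add up to one, and each relative
length is at least $1/(2n)$. The whole rise $ax$ takes place in (d). Every child
has $|w|x'\le x$, and every excursion starts at an end of the parent's range and
points into it. The range of each child therefore lies inside that of its parent.

Suppose that $x$ has law $\rho$. Given its $l$ and $w$, every child then has a
type with law $\rho$. In (d) this is because $\log_3x'$ is a rotation of
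$\log_3x$ modulo one. By (\ref{pool}), the values of $|w|$ in (c) and (d)
together have the average law $\mu$. Hence, for any bounded function $g$,
\begin{equation}
\Big\langle\sum_{j=1}^n g(l_j,|w_j|,x_j)\Big\rangle
=\big\langle e^{\sigma}g(e^{-\sigma},e^{-Y_\sigma},x)\big\rangle.
\label{mean}
\end{equation}
Here $e^{-\sigma}$ is distributed as the relative length of the child containing
a uniformly chosen point, and $\sigma$, $Y$, $x$ are independent on the right.
Note that $\Pr(\sigma>u)>0$ exactly when $u<\ln2n$.

To {\it refine} a row of adjacent cells, draw one $V$ from $\mu$ at each
endpoint and split all the cells. The same $V$ serves as $V_R$ for the cell on
its left and as $V_L$ for the cell on its right. Repeat this indefinitely with
new draws. The ranges of the cells containing $t$ are nested, and we define
$r(t)$ as the limit of their midpoints. The signal stays in the range of each
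cell. It is not constant, because the first and last children of a cell have
disjoint ranges when $V_L,V_R\le1/3$, an event of positive probability by
(\ref{small}).

A window shorter than the cells meets at most two of them. As in the theory of
substitutions \cite{Que}, it is therefore enough to follow adjacent pairs. Let
$\Pi$ be a finite measure on pairs of states $(c,c')$, and let $r_{cc'}$ be the
signal obtained by refining such a pair, with $c$ placed on $[0,\ell)$. For a
bounded function $F$ of finitely many increments in a window $[0,\tau]$, put
\begin{equation}
\Phi(\Pi)=\int\Pi(dc,dc')\int_0^{\ell}dz\,
\big\langle F[r_{cc'}(z+\cdot)-r_{cc'}(z)]\big\rangle.
\label{phi}
\end{equation}
This is defined when no cell is shorter than $\tau$, and it is linear in $\Pi$.
The {\it pair measure} of a stationary tiling of the time axis is the mean
number of adjacent pairs, by state, per unit time. If $\Pi$ is this measure,
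then $\Phi(\Pi)=\langle F[r(\cdot)-r(0)]\rangle$.

Refine the pair $(c,c')$ once. Let $c_1,\dots,c_n$ be the children of $c$, and
let $c_{n+1}$ be the first child of $c'$. Let ${\cal R}\Pi$ be the mean counting
measure of the pairs $(c_j,c_{j+1})$, $1\le j\le n$. Dividing the $z$ integral in
(\ref{phi}) among the children gives
\begin{equation}
\Phi({\cal R}\Pi)=\Phi(\Pi),
\label{inv}
\end{equation}
provided that no child is shorter than $\tau$.

To compute ${\cal R}$, let $D_u$ act on measures on cells, or on pairs, by
multiplying all lengths by $e^{-u}$, all amplitudes by a common independent
factor $e^{-Y_u}$, and the measure itself by $e^u$. Then $D_uD_v=D_{u+v}$. Put
$M=\langle D_\sigma\rangle$ and $E=n^{-1}D_{\ln n}$. Let ${\cal P}$ take a
measure on cells to the mean counting measure of the $n-1$ adjacent pairs among
their children. It commutes with $D_u$, since the splitting rule involves only
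relative lengths and amplitudes. The remaining pair $(c_n,c_{n+1})$ is $(c,c')$
with both lengths divided by $n$ and both amplitudes multiplied by the same $V$.
Thus
\begin{equation}
{\cal R}\Pi={\cal P}\Pi_1+E\Pi,
\label{R}
\end{equation}
where $\Pi_1$ is the marginal measure of the first cell.

Let $\nu$ be the law of the state $(1,\pm1,x)$, with a fair sign and an
independent $x$ drawn from $\rho$, and put $Q={\cal P}\nu$. By (\ref{mean}), the
children of this cell have the mean counting measure $M\nu$. The last child alone
contributes $E\nu$, so $Q_1=(M-E)\nu$. Let $G$ be any finite mixture of the $D_u$
over a bounded range of $u$. From (\ref{R}),
\begin{equation}
{\cal R}\,GQ=G(M-E)Q+EGQ=MGQ.
\label{key}
\end{equation}
The pairs that straddle two parents thus make up exactly for the missing last
child.

We now choose
\begin{equation}
G_0=\Big\langle\int_0^\sigma D_u\,du\Big\rangle,\qquad
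H_s=\int_0^sD_u\,du.
\end{equation}
Cutting the interval $[0,\sigma+s]$ at $\sigma$ or at $s$ shows that
\begin{equation}
G_0+MH_s=H_s+D_sG_0.
\label{cut}
\end{equation}
Apply both sides to $Q$ and take $\Phi$, with a window $\tau=e^{-s}T$ and
$T=1/(4n^2)$. No cell in the four resulting measures is shorter than $\tau$.
Equations (\ref{inv}) and (\ref{key}) give $\Phi(MH_sQ)=\Phi(H_sQ)$, and these
terms cancel. We are left with
\begin{equation}
\Phi(G_0Q)=\Phi(D_sG_0Q).
\label{final}
\end{equation}
Suppose that $r$ comes from a stationary tiling whose pair measure is a multiple
of $G_0Q$. Then $e^{-Y_s}r(e^st)$ comes from one whose pair measure is the same
multiple of $D_sG_0Q$. Equation (\ref{final}) says that the increments of the two
signals have the same law on $[0,e^{-s}T]$, which is (\ref{exact}).

It remains to find such a tiling with bounded levels, and to prove weak mixing.
Draw a parent $y=(e^{-u},e^{-Y_u},x)$, where $u$ has a density proportional to
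$e^u\Pr(\sigma>u)$, $x$ has law $\rho$, and $u$, $Y$, $x$ are independent. Let a
bar denote reversal of the sign of the amplitudes. Up to a constant, $G_0Q$ counts
the adjacent pairs among the children of $y$ and among those of $\bar y$. None of
these pairs involves both $V_L$ and $V_R$, so we may take $V_L=V_R$ in this count.
The children of $y$ then form a list $c,\bar c,{\bf b},\bar c,c$, where ${\bf b}$
comprises (b)--(d). Those of $\bar y$ may be taken as the barred list. Consider
the closed loop
\begin{equation}
{\bf b},\ \bar c,\ c,\ \bar c,\ c,\ \bar{\bf b},\ c,\ \bar c,
\label{loop}
\end{equation}
in which the last cell is followed by the first. It contains exactly the adjacent
pairs of the two lists, with the same multiplicities. Started at level zero, it
returns to level zero and stays in $[0,3]$.

Let $q_1$ and $q_2$ be the rising children of the first two excursions in
${\bf b}$. Both start at level zero. Given $y$, they are independent and
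identically distributed. Cutting the loop just before $q_1$ and $q_2$ yields two
{\it arcs}, one of which is $(q_1,\bar q_1)$. Pick either arc with probability
$1/2$, and record it together with the cell $q'$ that follows it in the loop. If
$q$ is the first cell of the arc, then $(q,q')$ is $(q_1,q_2)$ or $(q_2,q_1)$, so
$q$ and $q'$ have the same law. There is consequently a stationary two-sided
Markov sequence of arcs. Each arc and its $q'$ are drawn from the recorded law
conditioned on $q$, and $q'$ is the first cell of the next arc.

Lay these arcs end to end, each starting at level zero. Make the tiling stationary
in time in the standard way \cite{CFS}: weight the law by the length of arc $0$,
and put the origin uniformly in that arc. By construction the pair measure is a
multiple of $G_0Q$. Refinement gives a stationary nonconstant signal with
$0\le r\le3$ that obeys (\ref{exact}).

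For weak mixing, attach to each arc the independent random numbers used in refining
it. The signal is a factor of the special flow over this sequence, whose return time
is the length $\Lambda$ of arc $0$. Let $\Theta$ be the shift of the sequence. The
flow is weakly mixing if every bounded solution of
\begin{equation}
\chi\circ\Theta=e^{i\theta\Lambda}\chi
\label{eig}
\end{equation}
is zero for real $\theta\ne0$ and constant for $\theta=0$ \cite{CFS}. Approximate
$\chi$ in mean square by a function of the arcs $-k,\dots,k$. Iterating (\ref{eig})
$k$ times forward gives an equally good approximation by a function of the arcs of
index $\ge0$. Iterating $k+1$ times backward gives one by a function of the arcs of
index $<0$. So $\chi$ is measurable with respect to each of these two families. They
are conditionally independent given the first cell $q$ of arc $0$, and hence
$\chi=f(q)$ for some $f$.

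For the arc $(q_1,\bar q_1)$, Eq.~(\ref{eig}) becomes
$f(q_2)=e^{2i\theta\ell_1}f(q_1)$, where $\ell_1$ is the length of $q_1$. Given $y$,
the two sides are independent, so both equal some $\varphi(y)$. Since $q_1$ and $q_2$
have the same conditional law, $f(q_1)=\varphi(y)$ as well. Thus
$(e^{2i\theta\ell_1}-1)\varphi(y)=0$. The length $\ell_1$ has a density, so $f=0$ if
$\theta\ne0$.

For $\theta=0$, write $q_1=(e^{-v},e^{-Y_v},x')$ with $v=u+\ln(n/\xi_1)$. The event
$Y_v-Y_u\ge\ln3$ has positive probability by (\ref{small}). It is independent of $y$,
and on it $x'$ is drawn afresh. Averaging $f(q_1)=\varphi(y)$ given $y$ and this event
shows that $\varphi$ does not depend on $x$. Moreover, $x'$ is independent of $u$, $v$
and $Y$. Averaging over $x'$ therefore gives a function $\psi$ with
\begin{equation}
\varphi(u,Y_u)=\psi(v,Y_v)\quad\mbox{almost surely},
\end{equation}
for almost all $(u,v)$ with $0<u<\ln2n$ and $\ln(2n/3)<v-u<\ln2n$. Apply Fubini's
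theorem on small rectangles in this strip. It shows that, apart from a null set of
$u$, the random variable $\varphi(u,Y_u)$ is locally independent of $u$. It is thus
one and the same variable on the whole interval $(0,\ln2n)$. This variable is
determined by $Y$ on arbitrarily short initial intervals, so it is constant by
Blumenthal's zero-one law \cite{Kal}. Hence $f$ is constant, and (II) is proved.

To complete (I), apply (II) with $Y_u=h_0u+N_u\ln(1/\beta)$, which is nondecreasing
and has $\zeta(1)<1$ under (\ref{region}). Stretch time so that the scaling range
covers $T$ beats, and sample at the integers. The series obeys (\ref{power}). It is
ergodic because the unit shift of a weakly mixing flow is ergodic \cite{CFS}. A
positive affine change of $r$ places it in any desired interval of RR values.

We turn to the consequences for HRV. The data of Ref.~\cite{CLZ} were described by
$h_0\approx0$ and $C=0.2\beta/\ln(1/\beta)$. For $h_0=0$, the condition
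(\ref{region}) is $C<1/(1-\beta)$. Since $\ln(1/\beta)>1-\beta$, the fitted curve has
$C(1-\beta)<0.2\beta$. Every point of it, healthy or CHF, is therefore realized
exactly. The divergence of $C$ as $\beta\to1$, which was proposed there for diagnosis,
has the fastest order that a stationary series allows. On the other hand, all other
points of (\ref{region}) are realized too. Neither the fitted curve nor $h_0=0$ follows
from boundedness, stationarity or the discreteness of the beats.

The restriction $C\le1$ in (III) marks a real change in the possible signals. If
$h_0>0$ or $C>1$, then $\zeta(p)>1$ for large $p$. By Kolmogorov's criterion \cite{Kal},
every signal obeying (\ref{power}) for all small $\tau$ then has a continuous version.
The signal (\ref{model}) has none, since its values on the two sides of a block boundary
are independent copies of $X$ however close to the boundary they are taken. Jumps are
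thus compatible with exact SL scaling if and only if $h_0=0$ and $C\le1$. The fitted
curve crosses $C=1$ at $\beta\approx0.845$, close to the upper end of the healthy range
$0.65\le\beta\le0.85$ of Ref.~\cite{CLZ}. We do not know whether this coincidence has a
physiological cause.

In summary, the SL hierarchy can hold exactly in bounded, stationary and ergodic beat
series with arbitrarily long scaling ranges, and (\ref{region}) is the complete
condition for it. More generally, a log-infinitely divisible scaling law is realized by
a bounded stationary signal precisely when its generator is nondecreasing and
$\zeta(1)<1$. For nearly all of the healthy range, the sum (\ref{model}) shows how a
purely additive rule with gain $\beta$ produces the multiplicative statistics. This is a
mechanism of the kind suggested in Ref.~\cite{CLZ}, although we have not shown that the
heart uses it. That model makes two predictions beyond the exponents. Its
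autocorrelation is $1-(\tau/T)^{C(1-\beta^2)}$ for $\tau\le T$, and by (\ref{closed})
all its amplitudes $B_p$ are fixed by the RR histogram once $C$, $\beta$ and $T$ are
known. Both can be tested on existing recordings.

\end{document}
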